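\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\conv}{\operatorname{conv}}
\newcommand*{\lin}{\operatorname{lin}}
\newcommand*{\pos}{\operatorname{pos}}

\title{Excluded Minors for Regular Unimodular Triangulations of Delta-Matroid Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The delta-matroids whose polytope has a regular unimodular triangulation form a minor-closed class that contains all matroids. We prove that this class has infinitely many excluded minors, even among delta-matroids whose polytope has the integer Carath\'eodory property. We also show that the known obstruction on three elements is the only excluded minor for very ampleness, but not the only one for the integer decomposition property.
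\end{abstract}

\section{Introduction}
A \emph{delta-matroid} \cite{Bouchet} on a finite set $E$ is a nonempty family $D$ of subsets of $E$, called \emph{feasible}, with the following exchange property: for $S,T\in D$ and $e\in S\triangle T$ there is an $f\in S\triangle T$, possibly equal to $e$, such that $S\triangle\{e,f\}\in D$. We identify sets with their incidence vectors and put $P(D):=\conv(D)$. Every edge of $P(D)$ is parallel to a vector $e_i$ or $e_i\pm e_j$, see \cite{BGW}. A \emph{minor} of $D$ is a nonempty intersection of $D$ with a face of the cube, viewed as a delta-matroid on the free coordinates of that face. We do not distinguish delta-matroids that differ by a symmetry of the cube.

We consider three properties of an integer polytope $P\subseteq\R^n$. It has the \emph{integer decomposition property} (IDP) if for each $k\geq 1$, each integer vector in $kP$ is a sum of $k$ integer vectors in $P$. It has the \emph{integer Carath\'eodory property} (ICP) if moreover the distinct summands can be chosen affinely independent. The third and strongest property is the existence of a \emph{regular unimodular triangulation}. Here a triangulation is regular if it is induced by a height function, and an integer simplex is unimodular if its edge vectors generate all integer vectors in their linear span. All three properties pass to faces, so each defines a minor-closed class of delta-matroids.

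Matroid base polytopes have all three. The IDP follows from Edmonds' matroid partition theorem, the ICP is due to Gijswijt and Regts \cite{GR}, and regular unimodular triangulations were constructed by Backman and Liu \cite{BL}. For delta-matroids none of this holds in general, because
\begin{equation}
D_3:=\{000,\,011,\,101,\,110\}
\end{equation}
spans a tetrahedron without the IDP. In his list of open problems, Morales \cite{Morales} records that a $D_3$ minor obstructs the IDP. Vall\'ee \cite{Vallee} showed that $D_3$ gives the only non-unimodular simplex among delta-matroid polytopes, and that every delta-matroid polytope has a regular triangulation whose simplices have normalized volume a power of two.

This leaves the problem of determining the excluded minors for these properties, and first of all whether $D_3$ is the only one. For even delta-matroids, where all feasible sets have the same parity, it is: by a theorem of Duchamp \cite{Duchamp}, those without a $D_3$ minor are matroids up to a symmetry of the cube. Our main result is that in general, no finite list of minors describes the delta-matroids to which the theorem of Backman and Liu extends.

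\begin{theorem}\label{main}
For every $N$ there is a delta-matroid $D$ such that
\begin{enumerate}
\item[(i)] the polytope of every minor of $D$ on at most $N$ elements has a regular unimodular triangulation,
\item[(ii)] $P(D)$ has the ICP,
\item[(iii)] $P(D)$ has no regular unimodular triangulation.
\end{enumerate}
\end{theorem}

A minimal minor of $D$ satisfying (iii) has more than $N$ elements and still has the ICP. So there are infinitely many excluded minors with the ICP. In algebraic terms, their toric rings are normal, but their toric ideals have no squarefree initial ideal \cite{Sturmfels}. The first $0$--$1$ polytope with this behaviour was found by Ohsugi and Hibi \cite{OH99}.

The paper is arranged as follows. Section 2 treats delta-matroids obtained by cutting corners off a cube. Using the slicing arguments of \cite{GR} and \cite{BL}, we give sufficient conditions for the ICP and for a regular unimodular triangulation.

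In Section 3 we choose the corners by means of an expander of large girth and prove Theorem \ref{main}.

In Section 4 we show that excluding $D_3$ is equivalent to very ampleness, and that it does not give the IDP. We do not decide whether the list of excluded minors is finite for the IDP, or for unimodular triangulations that need not be regular. These two questions close the paper.

\section{Cutting corners off a cube}
A \emph{subcube} is the vertex set of a face of $[0,1]^E$. For a polytope $P$, we denote by $\lin P$ the linear space parallel to its affine hull.

Throughout this section $E\neq\emptyset$ and $X\subseteq\{0,1\}^E$ is \emph{stable}: no two of its points differ in exactly one coordinate. Then
\[
D_X:=\{0,1\}^E\setminus X
\]
is a delta-matroid, as observed in \cite{FMN}. Indeed, if $S\triangle\{e\}\in X$, then $S\triangle\{e\}\neq T$, and any $f\neq e$ in $S\triangle T$ will do. For a subcube $C$ we write $P_C:=\conv(C\setminus X)$.

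We begin with a description by inequalities. Note that for $x\in\{0,1\}^E$ the function $p\mapsto\|p-x\|_1$ is affine on $[0,1]^E$.

\begin{lemma}\label{ineq}
If $D_X$ has no $D_3$ minor, then
\[
P(D_X)=\{p\in[0,1]^E\mid \|p-x\|_1\geq 1\text{ for all }x\in X\}.
\]
\end{lemma}
\begin{proof}
Let $R$ be the right-hand side, so $P(D_X)\subseteq R$. It suffices to write any integer vector $w\in kR$ as a sum of $k$ vectors in $D_X$. Write $w=y_1+\dots+y_k$ with $y_i\in\{0,1\}^E$ and with as few terms in $X$ as possible. Suppose that $y_1\in X$. Since $\sum_i\|y_i-y_1\|_1\geq k$, we may assume that $d:=\|y_2-y_1\|_1\geq 2$.

Let $C$ be the $d$-dimensional subcube spanned by $y_1$ and $y_2$. Each antipodal pair of $C$ has sum $y_1+y_2$, and therefore meets $X$. So the stable set $X$ contains at least half of $C$, which forces $X\cap C$ to be a parity class of $C$. If $d=2$, the other parity class is an antipodal pair that misses $X$. If $d\geq 3$, there is a $D_3$ minor. Both are contradictions.
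\end{proof}

The next lemma follows the method of Gijswijt and Regts \cite{GR}. One divides $w$ over two opposite facets, using an integer vertex of the polytope of all such divisions. In our setting that polytope need not be integer, and we find an integer vertex by a connectivity argument.

\begin{lemma}\label{icp}
Suppose that $D_X$ has no $D_3$ minor, and let $C$ be a subcube of dimension at least $2$. Suppose that for each facet $C'$ of $C$, the polytope $P_{C'}$ has the ICP and $C'\setminus X$ induces a connected subgraph of the cube. Then $P_C$ has the ICP.
\end{lemma}
\begin{proof}
Identify $C$ with $\{0,1\}^n$, and let $w\in kP_C$ be integer. If some entry of $w$ is $0$ or $k$, we are in a facet and are done. Otherwise, after a symmetry of the cube, $r:=w(n)$ satisfies
\[
0<r\leq w(j)\leq k-r\qquad\text{for all }j.
\]
For $h=0,1$, let $X_h\subseteq\{0,1\}^{n-1}$ and $P_h\subseteq\R^{n-1}$ be the parts of $X\cap C$ and $P_C$ with last coordinate $h$. Write $w=(w',r)$. The map
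\[
\psi(p):=\frac{w'-rp}{k-r}
\]
sends $[0,1]^{n-1}$ into itself. Since $w\in kP_C$, the polytope $Q:=\{p\in P_1\mid\psi(p)\in P_0\}$ is nonempty. By Lemma \ref{ineq}, it arises from $P_1$ by removing the sets
\[
U_x:=\{p\mid \|\psi(p)-x\|_1<1\},\qquad x\in X_0.
\]
These sets are open and convex, and they are pairwise disjoint because $X_0$ is stable.

Let $\Gamma$ be the union of the vertices and edges of $[0,1]^{n-1}$ that lie in $P_1$. It is connected by assumption. If $\Gamma$ missed $Q$, it would lie in a single $U_x$, and so would $P_1=\conv(\Gamma)$. This is impossible as $Q\neq\emptyset$. Hence some vertex or edge in $\Gamma$ meets $Q$. Let $p$ be an endpoint of the intersection. Then $p$ is a vertex of $Q$.

The vector $rp$ is integer. Indeed, at most one entry of $p$ is different from $0$ and $1$. If there is such an entry, then $\|\psi(p)-x\|_1=1$ for some $x\in X_0$. That is, $\|w'-rp-(k-r)x\|_1=k-r$, which makes the remaining entry of $rp$ an integer too.

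Let $F_1$ be the minimal face of $P_1$ containing $p$, and $F_0$ the minimal face of $P_0$ containing $\psi(p)$. If $v\in\lin F_0\cap\lin F_1$, then $p\pm\varepsilon v\in Q$ for small $\varepsilon$, so $v=0$. Now apply the ICP to $rp\in rP_1$ and to $w'-rp\in(k-r)P_0$. The summands lie in $F_1$ and $F_0$ respectively. As $\lin F_0\cap\lin F_1=\{0\}$, the distinct summands, placed at heights $1$ and $0$, are affinely independent. This decomposes $w$ as required.
\end{proof}

We say that a subcube $C$ \emph{splits} if there are a free coordinate $m$ of $C$, a value $\eta\in\{0,1\}$ and a vector $\rho\in\{0,1\}^E$ such that
\begin{equation}\label{eq:split}
\begin{array}{c}
\text{for all }x,x'\in X\cap C\text{ with }x(m)\neq\eta=x'(m),\\
\text{there is a }j\neq m\text{ with }x(j)=\rho(j)\neq x'(j).
\end{array}
\end{equation}
This notion is invariant under symmetries of the cube. It allows us to carry out the inductive step of Backman and Liu \cite{BL}.

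\begin{lemma}\label{rut}
Let $C$ be a subcube not contained in $X$. If every subcube of $C$ of positive dimension splits, then $P_C$ has a regular unimodular triangulation.
\end{lemma}
\begin{proof}
We use induction on $n=\dim C$, the case $n=0$ being trivial. We may assume that $C=\{0,1\}^n$, $m=n$ and $\eta=1$. Define $X_h$ and $P_h$ as in the previous proof. We may assume that $P_0$ and $P_1$ are nonempty. By induction they have unimodular triangulations, induced by height functions $\omega_0$ and $\omega_1$.

Choose $\ell\in\R^{n-1}$ with $\ell(j)>0$ if $\rho(j)=1$, and $\ell(j)<0$ if $\rho(j)=0$. Choose it generically, so that it is not orthogonal to any nonzero space $\lin F_0\cap\lin F_1$ with $F_h$ a face of $P_h$. Give the vertex $(x,h)$ the height $-h\,\ell^{\mathsf T}x$. Each maximal cell of the resulting subdivision has the form
\begin{equation}\label{eq:cell}
\conv\big((F_0\times\{0\})\cup(F_1\times\{1\})\big),
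\end{equation}
where, for some $\pi\in\R^{n-1}$, the face $F_0$ maximizes $\pi$ over $P_0$ and $F_1$ maximizes $\pi+\ell$ over $P_1$. Then $\ell$ is orthogonal to $\lin F_0\cap\lin F_1$, so this space is zero.

We claim that $F_0$ or $F_1$ is a face of $[0,1]^{n-1}$. If not, then some $x\in X_0$ maximizes $\pi$ over the cube, and some $x'\in X_1$ maximizes $\pi+\ell$ over the cube. Hence $\pi(j)(x(j)-x'(j))\geq 0$ and $(\pi(j)+\ell(j))(x'(j)-x(j))\geq 0$ for each $j$. Adding gives $\ell(j)(x'(j)-x(j))\geq 0$, which fails for the $j$ provided by \eqref{eq:split}.

So one of the spaces $\lin F_h$ is a coordinate space $\R^J$. The other is spanned by vectors $e_i$ and $e_i\pm e_j$. It is therefore a direct sum, over disjoint sets $K$ of coordinates, of spaces $\R^K$ and hyperplanes $\{v\in\R^K\mid\sum_{i\in K}\pm v(i)=0\}$. As the two spaces intersect trivially, $J$ misses each $K$ of the first kind and meets each $K$ of the second kind at most once. The integer vectors in such a hyperplane, together with one unit vector of $\R^K$, generate $\Z^K$. It follows that
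\begin{equation}\label{eq:lattice}
(\lin F_0\cap\Z^{n-1})+(\lin F_1\cap\Z^{n-1})=(\lin F_0+\lin F_1)\cap\Z^{n-1}.
\end{equation}

Now add $\varepsilon\omega_h(x)$ to the height of $(x,h)$, with $\varepsilon>0$ small. This refines each cell \eqref{eq:cell} by the heights $\omega_h$. A maximal cell of the refinement is the convex hull of $\sigma_0\times\{0\}$ and $\sigma_1\times\{1\}$, where $\sigma_h$ is a unimodular simplex of full dimension in $F_h$. It is a simplex since $\lin F_0\cap\lin F_1=\{0\}$, and it is unimodular by \eqref{eq:lattice}.
\end{proof}

Finally, certain three-dimensional faces impose a strict inequality on the heights.

\begin{lemma}\label{forced}
If $\omega$ induces a unimodular triangulation of $\conv(D_3\cup\{111\})$, then
\[
\omega(000)+2\,\omega(111)<\omega(011)+\omega(101)+\omega(110).
\]
\end{lemma}
\begin{proof}
The two sides correspond to the unique affine dependence among the five points. If they are equal, the polytope is not subdivided. If the left side is larger, then $\conv(D_3)$ is a cell, and it is not unimodular.
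\end{proof}

\section{Infinitely many excluded minors}
We will arrange faces as in Lemma \ref{forced} so that their inequalities add up to $0<0$, while every small subcube sees only a tree-like part of the arrangement.

We need a theorem of Bourgain and Gamburd \cite[Theorem 1]{BG}: if two matrices generate a free subgroup of rank two of $\mathrm{SL}_2(\Z)$, then the corresponding Cayley graphs of $\mathrm{SL}_2(\F_p)$, for large primes $p$, form an expander family. Apply this to the first two of three matrices that freely generate a subgroup of $\mathrm{SL}_2(\Z)$. Any given nontrivial word stays nontrivial modulo all large primes. Hence there is an integer $c\geq 1$ such that for every $L$ there is a finite group $H$ with elements $\alpha,\beta,\gamma$ satisfying:
\begin{description}
\item[(H1)] in the graph on $H$ with edges $\{h,h\alpha\}$ and $\{h,h\beta\}$, every set $U$ with $|U|\leq|H|/2$ is left by at least $|U|/c$ edges;
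\item[(H2)] no nonempty reduced word of length at most $L$ in $\alpha,\beta,\gamma$ equals $1$.
\end{description}
Fix $N$, where we may assume $N\geq 30$. Put $M:=N+2+c(2N+6)$, and take such a group for $L:=4M+5$.

Introduce \emph{points} $a_h$ and $b_h$ for $h\in H$, and a \emph{block} for each $t\in H$. Block $t$ consists of five points $q$, each with a \emph{position} $\pos_t(q)\in\F_2^3$:
\begin{equation}\label{eq:block}
\begin{array}{c|ccccc}
q&a_t&a_{t\alpha}&b_t&b_{t\beta}&b_{t\gamma}\\ \hline
\pos_t(q)&000&011&101&110&111
\end{array}
\end{equation}
Let $G$ be the bipartite incidence graph of points and blocks. It is connected by (H1). It has girth greater than $L$ by (H2). Indeed, $G$ covers a graph with three nodes and five edges, labelled $1,\alpha$ and $1,\beta,\gamma$, in which the two edges labelled $1$ form a spanning tree. So a cycle of $G$ gives a nonempty reduced word of at most the same length that equals $1$.

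In the $\F_2$-vector space with the points as a basis, define
\[
s_{t,1}:=b_{t\gamma}+a_{t\alpha},\qquad s_{t,2}:=b_{t\gamma}+b_t,\qquad s_{t,3}:=b_{t\gamma}+b_{t\beta},
\]
\[
R_t:=a_t+a_{t\alpha}+b_t+b_{t\beta}.
\]
Extending $\pos_t$ linearly, we have $\pos_t(s_{t,i})=e_i$ and $\pos_t(R_t)=0$. Let $V$ be the quotient of this space by the span of all $R_t$. For each point $q$ of block $t$ we have
\begin{equation}\label{eq:move}
q=a_t+\sum_{i=1}^3\pos_t(q)(i)\,s_{t,i}\qquad\text{in }V.
\end{equation}

Our ground set is $E:=H\times\{1,2,3\}$. In the rest of this section, $0$--$1$ vectors are added modulo $2$, and $x_t\in\F_2^3$ denotes the part of $x\in\F_2^E$ indexed by $\{t\}\times\{1,2,3\}$. Define $\varphi:\F_2^E\to V$ and $X\subseteq\F_2^E$ by
\begin{align*}
\varphi(x)&:=a_1+\sum_{(t,i)\in E}x(t,i)\,s_{t,i},\\
X&:=\{x\mid\varphi(x)=a_t+s_{t,i}\text{ for some }(t,i)\in E\}.
\end{align*}
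Such a pair $(t,i)$ is called a \emph{label} of $x$.

If $T$ is a subtree of $G$, $u$ is a block in $T$ and $v\neq u$ is a node of $T$, let $\theta_u(v)$ be the position in $u$ of the first point on the path in $T$ from $u$ to $v$.

\begin{lemma}\label{local}
Let $C$ be a subcube of dimension at most $N$ that meets $X$. Then there are a subtree $T$ of $G$ and a vector $z\in\F_2^E$ such that for every $x\in X\cap C$ and every label $(t,i)$ of $x$, we have $t\in T$ and
\[
x_u+z_u=\begin{cases}
e_i&\text{if }u=t,\\
\theta_u(t)&\text{if }u\text{ is another block of }T,\\
0&\text{if }u\text{ is a block outside }T.
\end{cases}
\]
\end{lemma}
\begin{proof}
Fix $x^0\in X\cap C$ with label $(t_0,i_0)$. The nodes at distance at most $2M+2$ from $t_0$ induce a tree $T$, because $G$ has girth greater than $4M+5$.

Let $x\in X\cap C$ have label $(t,i)$. Put $y:=x+e_{(t,i)}$, $y^0:=x^0+e_{(t_0,i_0)}$ and $d:=y+y^0$. Then $\varphi(y)=a_t$ and $\varphi(y^0)=a_{t_0}$. So for some $U\subseteq H$ we have the following identity of formal sums of points:
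\begin{equation}\label{eq:cut}
a_t+a_{t_0}+\sum_{(u,j)\in E}d(u,j)\,s_{u,j}=\sum_{u\in U}R_u.
\end{equation}
Since $d$ has at most $N+2$ nonzero entries, the left side contains at most $2N+6$ points. The point $a_h$ occurs in $R_u$ exactly for $u\in\{h,h\alpha^{-1}\}$, and $b_h$ exactly for $u\in\{h,h\beta^{-1}\}$. So the right side contains one point for each edge leaving $U$ in the graph of (H1), and it is unchanged if $U$ is replaced by its complement. Hence we may assume $|U|\leq c(2N+6)$.

For each block $u$, let $\zeta_u$ be $\sum_j d(u,j)s_{u,j}$, with $R_u$ added if $u\in U$. This is a set of an even number of points of $u$, and $\pos_u(\zeta_u)=d_u$. Consider the subgraph of $G$ formed by the edges from each $u$ to the points of $\zeta_u$. It involves at most $M$ blocks, so it is a forest. By \eqref{eq:cut}, its nodes of odd degree are $a_t$ and $a_{t_0}$ if $t\neq t_0$, and there are none if $t=t_0$. It is therefore a path, possibly trivial, of length at most $2M$ from $a_{t_0}$ to $a_t$.

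This path and the block $t$ lie in $T$. Consequently $d_u=\theta_u(a_t)+\theta_u(a_{t_0})$ for blocks $u$ in $T$, and $d_u=0$ for the others. Set $z_u:=y^0_u+\theta_u(a_{t_0})$ for $u$ in $T$, and $z_u:=y^0_u$ otherwise. The lemma follows, since $\theta_t(a_t)=0$ and $\theta_u(a_t)=\theta_u(t)$ for $u\neq t$.
\end{proof}

None of the positions in \eqref{eq:block} is a unit vector. So for $x,x'\in X$ at distance at most $N$, with labels $(t,i)$ and $(t',i')$, the lemma gives:
\begin{description}
\item[(a)] if $t=t'$, then $x+x'=e_{(t,i)}+e_{(t,i')}$;
\item[(b)] if $t\neq t'$, then $x_u\neq x'_u$ for every block $u$ on the path in $T$ from $t$ to $t'$, including $t$ and $t'$.
\end{description}
In particular, labels are unique and $X$ is stable. We can now prove the main theorem, with $D:=D_X$.

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Lemma \ref{rut}, it suffices to show that every subcube $C$ with $1\leq\dim C\leq N$ splits. This is clear if $|X\cap C|\leq 1$, so assume otherwise. Take $T$ and $z$ from Lemma \ref{local}, and reflect coordinates so that $z=0$.

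Among the blocks that occur in labels of $X\cap C$, choose a leaf $t$ of the subtree of $T$ that they span. Let $X'$ be the set of points of $X\cap C$ whose label has block $t$, and let $X''$ be the rest. The vectors in $X'$ agree outside block $t$, and their parts in block $t$ are distinct unit vectors. The vectors in $X''$ all have the same part in block $t$, and it is not a unit vector. So some coordinate $m=(t,i)$ is not constant on $X\cap C$.

Let $\eta$ be the common value of coordinate $m$ on $X''$, with $\eta:=1$ if $X''=\emptyset$. Let $\rho$ agree with the vectors in $X'$ outside block $t$, and put $\rho_t:=(\eta,\eta,\eta)$. To check \eqref{eq:split}, take $x,x'\in X\cap C$ with $x(m)\neq\eta=x'(m)$. Then $x\in X'$. If $x'\in X''$, then by (b) it differs from $x$ in a coordinate $j$ outside block $t$, and $x(j)=\rho(j)$. If $x'\in X'$, then $\{x_t,x'_t\}=\{e_i,e_k\}$ for some $k\neq i$. Now $j:=(t,k)$ satisfies $x(j)=\eta\neq x'(j)$. So $C$ splits.

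(ii) By (i), $D$ has no $D_3$ minor, and $P_C$ has the ICP whenever it is nonempty and $\dim C\leq N$. By Lemma \ref{icp} and induction, it suffices to show that $C\setminus X$ is connected for each subcube $C$ of dimension at least $30$.

Let $x\in X\cap C$ have its label in block $t$. By (a) and (b), a point of $X$ at distance two from $x$ differs from $x$ only within block $t$ and the blocks that share a point with $t$. There are eight of the latter, so at most $27$ coordinates are involved. Given distinct free coordinates $i,j$ of $C$, choose a free coordinate $l\neq i,j$ that is not among these $27$. Then
\[
x+e_i,\quad x+e_i+e_l,\quad x+e_l,\quad x+e_j+e_l,\quad x+e_j
\]
is a path in $C\setminus X$. Since $X$ is stable, any path in $C$ with both ends outside $X$ can be rerouted around $X$ in this way.

(iii) Suppose that $\omega:D\to\R$ induces a unimodular triangulation. By \eqref{eq:move} and the connectivity of $G$, the fibre $\varphi^{-1}(q)$ is nonempty for every point $q$.

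Let $\varphi(x)=a_t$, and consider the three-dimensional subcube through $x$ whose free coordinates are those of block $t$. The three neighbours of $x$ in it belong to $X$. By (a) and (b), the other five vertices do not. By \eqref{eq:move}, these five are mapped by $\varphi$ to the five points of block $t$, according to their positions relative to $x$. As $x$ runs through $\varphi^{-1}(a_t)$, each of them runs bijectively through the corresponding fibre.

Let $\Omega(q)$ be the average of $\omega$ over $\varphi^{-1}(q)$. Applying Lemma \ref{forced} to the faces just described and averaging over $x$, we obtain
\[
\Omega(a_t)+2\,\Omega(b_{t\gamma})<\Omega(a_{t\alpha})+\Omega(b_t)+\Omega(b_{t\beta})\qquad\text{for all }t\in H.
\]
Summed over $t$, both sides equal $\sum_h\Omega(a_h)+2\sum_h\Omega(b_h)$, a contradiction.
\end{proof}

Some authors measure unimodularity in the affine lattice generated by the vertices. This makes no difference in Theorem \ref{main}. Every face of $P(D)$ has the IDP, so its vertices generate all integer points of its affine hull.

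\section{Delta-matroids without a $D_3$ minor}
An integer polytope $P$ is \emph{very ample} if, for each vertex $v$, every integer vector in the cone generated by $P-v$ is a sum of integer vectors in $P-v$. This is weaker than the IDP. For delta-matroids it plays a role in the work of Eur, Larson and Spink \cite{ELS}. The proof below combines the odd cycle argument familiar from edge polytopes \cite{OH98} with a case of Duchamp's theorem \cite{Duchamp}, which we prove directly.

\begin{theorem}\label{ample}
$P(D)$ is very ample if and only if $D$ has no $D_3$ minor.
\end{theorem}
\begin{proof}
Very ampleness passes to faces, and the vector $(1,1,1)$ shows that it fails for $D_3$.

Conversely, let $D$ have no $D_3$ minor. We may assume $v=0$, so that the cone is generated by the feasible sets of size one or two. Let $K$ be the graph of feasible pairs. Write an integer vector $w$ in the cone as a nonnegative combination of linearly independent generators, and subtract the integer parts of the coefficients. Every element covered by the remaining generators is covered at least twice. By linear independence, they form disjoint odd cycles of $K$, and what remains of $w$ is the incidence vector of the vertices of these cycles.

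So it suffices to partition the vertex set of each odd cycle $1,2,\dots,m$ of $K$ into feasible sets. This is immediate if one of its vertices is a feasible singleton. If the cycle has a chord, it follows by induction on $m$. Assume that neither is the case. By the first paragraph, every feasible proper subset of $\{1,\dots,m\}$ is then a disjoint union of edges of the cycle. We claim that $\{1,\dots,m\}$ itself is feasible. If it is not, then deleting all other elements leaves an even delta-matroid in which $\emptyset$ is feasible and the feasible pairs contain an odd cycle.

We show that any such even delta-matroid has a $D_3$ minor. Take a shortest odd cycle $1,\dots,m$, which has no chord. If $m=3$ we are done. If $m\geq5$ and $3\leq a<m$, apply the exchange property to $\{1,2\}$, $\{a,a+1\}$ and an element of $\{a,a+1\}\setminus\{3,m\}$. It shows that $\{1,2,a,a+1\}$ is feasible. Applied to $\{1,m\}$, $\{2,3\}$ and the element $3$, it shows that $\{1,2,3,m\}$ is feasible. So fixing coordinates $1$ and $2$ to the value one gives a minor with the odd cycle $3,\dots,m$, and induction applies.
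\end{proof}

The next example rests on the fact that the complement of a star in $K_4$ is a triangle. The same fact underlies the example of Davies and McDiarmid \cite{DM} on common bases. Closely related obstructions in binary matroids appear in \cite{BCKS,Ercan}.

\begin{theorem}\label{seven}
There is a delta-matroid on seven elements that has no $D_3$ minor and whose polytope does not have the IDP.
\end{theorem}
\begin{proof}
The ground set consists of the six edges of $K_4$ and an extra element $z$. Let $L_1,L_2,L_3$ be the perfect matchings of $K_4$, and put $\delta(S):=(|S\cap L_i|-1)_{i=1}^3$. If $\delta(S)=0$, then $S\setminus\{z\}$ is a star or a triangle, and replacing $S$ by $S\triangle L_i$ switches between the two. Call $S$ \emph{central} if $S\setminus\{z\}$ is a star with three edges. Let $D$ consist of
\begin{itemize}
\item the central sets,
\item the sets $S$ with $z\notin S$ and $\delta(S)=\pm e_i$ for some $i$,
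\item the sets $S$ with $z\in S$ and $\delta(S)=e_i-e_j$ for some $i\neq j$.
\end{itemize}
The members of $D$ containing $z$ are the spanning trees of $K_4$ with $z$ added. Complementing all six edges and then interchanging the two elements of $L_1$ preserves $D$ and negates $\delta$.

\emph{Failure of the IDP.} The point $(\frac12,\dots,\frac12)$ is the average of four feasible sets: two adjacent edges, the other four edges, and two complementary Hamilton paths, each with $z$ added. If the all-ones vector were a sum of two feasible sets, the one avoiding $z$ would be the complement of a spanning tree. Having three elements, it would also be a star. This is impossible.

\emph{The exchange property.} Let $S,T\in D$ and $e\in S\triangle T$. If $z\in S\cap T$, use the exchange properties of spanning trees. If $S$ is central and $z\notin S$, take $f=e$. If $S$ is central and $z\in S\setminus T$, take $f=z$. Up to symmetry, two cases remain.

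First let $z\in S\setminus T$ and $\delta(S)=e_1-e_2$. Then $S\triangle T$ meets $L_1\cup L_2$, and changing $z$ together with any element of $L_1\cup L_2$ gives a feasible set. This covers all $e\notin L_3$. Let $e\in L_3$. If $L_3\subseteq S\triangle T$, take $\{e,f\}=L_3$. Otherwise $\delta(T)=e_3$ or $\delta(T)=-e_3$, and we take $f$ in $L_1$ or $L_2$ respectively.

Next let $z\notin S$ and $\delta(S)=e_1$.
\begin{itemize}
\item Let $e\in L_1$. If $S\setminus\{e\}$ is a star, take $f=e$. If it is a triangle, then $S\triangle T$ contains an edge $f\neq e$, and any such $f$ works.
\item Let $e\in L_2$, the case $e\in L_3$ being the same. If $L_2\subseteq S\triangle T$, take $\{e,f\}=L_2$. If $S\triangle T$ meets $L_1$, take $f\in L_1$. Otherwise $\delta(T)=e_1-e_2$, and we take $f=z$.
\item Let $e=z$. If $S\setminus T$ meets $L_2\cup L_3$, take $f$ there. Otherwise either $T$ is central and $|S\triangle T|=2$, or $T\cap L_1=\emptyset$. In both cases take the $f\in L_1$ for which $S\setminus\{f\}$ is a star.
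\end{itemize}

\emph{No $D_3$ minor.} The four feasible sets of such a minor do not all have the same size, so one of them, say $S$, avoids $z$. There is then a set $Y$ of three elements such that, for $Y'\subseteq Y$, the set $S\triangle Y'$ is feasible exactly when $|Y'|$ is even. Hence $S$ is not central, and we may assume $\delta(S)=e_1$. Let $g\in L_1$ be the element for which $S\setminus\{g\}$ is a triangle. The other element of $L_1$ is not in $Y$.

Among the remaining six elements, the pairs $Y'$ with $S\triangle Y'$ feasible are the following: $L_2$ and $L_3$; $g$ with an element of $L_2\cup L_3$; and $z$ with an element of $S\cap(L_2\cup L_3)$. So $Y=\{g\}\cup L_2$ or $Y=\{g\}\cup L_3$. But then $S\triangle Y$ is a star and hence feasible, a contradiction.
\end{proof}

Theorem \ref{seven} shows that the IDP has an excluded minor other than $D_3$. The examples of Theorem \ref{main} give no further ones, since they have the IDP.

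\begin{question}
Are there only finitely many excluded minors for the delta-matroids whose polytope has the IDP?
\end{question}

The averaging argument in Section 3 needs a height function, so it says nothing about triangulations that are not regular.

\begin{question}
Does every delta-matroid polytope with the IDP have a unimodular triangulation? If not, are there finitely many excluded minors for having one?
\end{question}

\end{document}
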